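# A short proof of the rational quotient theorem for determinised coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonsangue, Milius and Silva proved that the rational fixpoint of a lifted functor $\bar F$ is a quotient of the rational fixpoint of $FT$. We give a short, self-contained proof. Its main step is to put a given element into a finite generating set and to use the generators as states. The proof shows that the quotient map exists without their hypotheses on kernel pairs and weak pullbacks. The same step gives a direct proof of their completeness theorem for weighted automata.

## 1. The theorem

Let $T$ be a finitary monad on $\mathbf{Set}$ with unit $\eta$. Its Eilenberg–Moore algebras form a finitary variety. We call them *algebras* and call their morphisms *linear* maps. A map $f\colon X\to A$ into an algebra has a unique linear extension $f^\sharp\colon TX\to A$.

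Let $F$ be a finitary set functor with a lifting $\bar F$ to algebras. Thus $FA$ is an algebra whenever $A$ is, and $Fh$ is linear whenever $h$ is. We use two kinds of coalgebras.

- A *system* is an $FT$-coalgebra $c\colon X\to FTX$. A *morphism* $h\colon (Y,d)\to(X,c)$ satisfies $c\,h=FTh\circ d$.
- An *$\bar F$-coalgebra* is a linear map $a\colon A\to FA$. A *homomorphism* $h\colon(A,a)\to(B,b)$ is a linear map with $b\,h=Fh\circ a$.

For $G=FT$ on sets, or $G=\bar F$ on algebras, $\nu G$ denotes the final coalgebra. These exist, and $\nu\bar F$ is carried by $\nu F$ [2, 11]. The *rational fixpoint* $\rho G$ is the colimit of all $G$-coalgebras with finitely presentable (f.p.) carrier [1]. For $G=FT$ these are the finite systems.

The systems $\nu(FT)$ and $\rho(FT)$ have bijective structure maps, by Lambek's lemma and Lemma 2 below. As in [3], any system $z\colon Z\to FTZ$ with $z$ bijective is regarded as an $\bar F$-coalgebra: give $Z$ the algebra structure that makes $z$ linear, and put
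$$\hat z=F(\mathrm{id}_Z^\sharp)\circ z\colon Z\to FZ .$$

Finality provides the maps $i,j,p$ in the following square.

$$
\begin{array}{ccc}
\rho(FT)&\xrightarrow{\ i\ }&\nu(FT)\\
{\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
\rho\bar F&\xrightarrow{\ j\ }&\nu\bar F
\end{array}
$$

**Theorem 1.**

**(a)** There is a surjective homomorphism $q$ making the square commute. Moreover, $p$ is a surjective homomorphism and $i$ is an injective homomorphism.

**(b)** If every finitely generated algebra is f.p., then $j$ is injective. Hence $\rho\bar F$ is the image of $\rho(FT)$ under $p$.

The main theorem of Bonsangue, Milius and Silva [3, Theorem 3.41] draws these conclusions when $F$ preserves weak pullbacks and finitely generated algebras are closed under kernel pairs.

Their second assumption implies the hypothesis of (b). Indeed, let $TX\to A$ be a linear surjection with $X$ finite. Its kernel is then finitely generated as a subalgebra of $TX\times TX$, and hence as a congruence, so $A$ is f.p. Theorem 1 therefore contains their theorem.

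### Previous proofs

The proof in [3] first shows that each f.p. $\bar F$-coalgebra is a coequaliser of coalgebras on free finitely generated algebras. This step uses both assumptions and yields a criterion for finality. The proof then shows that locally finitely presentable coalgebras are closed under quotients and that $\rho(FT)$ is such a coalgebra. Finally, it checks the criterion for the image of $p\,i$.

The simplest later route I know uses the *locally finite fixpoint* $\vartheta\bar F$ of Milius, Pattinson and Wißmann [7]. They prove that:

- $\vartheta\bar F$ is a subcoalgebra of $\nu\bar F$;
- it consists of the behaviours of determinised finite systems;
- it agrees with $\rho\bar F$ under the hypothesis of (b).

Together with the analysis of $p$ in [3, §3.3], this gives the square under the hypothesis of (b). That weakening of the assumptions is therefore already available. Milius [6] also shows that $\rho\bar F$ is a quotient of the colimit of all coalgebras on free finitely generated algebras.

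### What is new

Both routes identify $\rho\bar F$ with a subcoalgebra of $\nu\bar F$ in order to obtain $q$. We define $q$ by a formula and exhibit a preimage of each element. Linearity of $q$ follows by cancelling an injective map.

This removes the coequaliser presentations, the finality criterion, the theories of locally finitely presentable and locally finitely generated coalgebras, and the auxiliary fixpoint. It also proves (a) with no extra hypothesis, which I have not found stated elsewhere. In particular, (a) holds when $j$ is not injective, as happens in [3, Example 3.15].

Lifting a coalgebra structure along $TX\to A$ is the standard projectivity argument, used in [3, 6]. The two facts in Lemma 2 are also known [1, 3]. We prove them here so that no result about rational fixpoints is assumed.

## 2. Two background facts

Let $G$ be a lifting of a finitary set functor. This covers $\bar F$, and it covers $FT$ by taking the identity monad. Write $r$ for the structure of $\rho G$ and $\kappa_A\colon A\to\rho G$ for the colimit maps. These are homomorphisms, and
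$$\kappa_B\,h=\kappa_A\quad\text{for every homomorphism }h\colon A\to B\text{ of f.p. coalgebras.}\tag{1}$$

The f.p. coalgebras are closed under finite colimits. Hence the colimit $\rho G$ is filtered, is computed in $\mathbf{Set}$, and is preserved by $G$. In particular, any two of its elements lie in the image of a single $\kappa_A$.

**Lemma 2.** The map $r$ is bijective. If finitely generated algebras are f.p., the homomorphism $j\colon\rho G\to\nu G$ is injective.

*Proof.* We use one observation twice. Let $(A,a)$ be an f.p. coalgebra and $e\colon A\to I$ a linear surjection onto an f.p. algebra.

> $(*)$ If $Ge\circ a$ is constant on the fibres of $e$, then so is $\kappa_A$.

Indeed, $Ge\circ a$ then induces a coalgebra structure on $I$ making $e$ a homomorphism, and (1) applies.

*$r$ is surjective.* Every element of $G(\rho G)$ has the form $G\kappa_A(u)$. Freely adjoin a generator $y$ to $A$, obtaining $\iota\colon A\to A'$. Define a coalgebra structure on $A'$ by $a'\iota=G\iota\circ a$ and $a'(y)=G\iota(u)$. Then $r\kappa_{A'}(y)=G(\kappa_{A'}\iota)(u)=G\kappa_A(u)$.

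*$r$ is injective.* Suppose $r\kappa_A(x)=r\kappa_A(y)$, that is, $G\kappa_A(ax)=G\kappa_A(ay)$. Since $G$ preserves the filtered colimit, $Gh(ax)=Gh(ay)$ for some homomorphism $h\colon A\to B$ of f.p. coalgebras. Replacing $A,x,y$ by $B,hx,hy$, we may assume $ax=ay$. Apply $(*)$ to the quotient of $A$ by the single relation $x=y$. This gives $\kappa_A(x)=\kappa_A(y)$.

*$j$ is injective.* Suppose $j\kappa_A(x)=j\kappa_A(y)$. Factor $j\kappa_A=m\,e$ through its image $I$, which is finitely generated and hence f.p. As $I$ is nonempty, the injection $m$ splits in $\mathbf{Set}$, so $Gm$ is injective. If $t$ is the structure of $\nu G$, then $Gm\circ Ge\circ a=t\,m\,e$. So $(*)$ applies and gives $\kappa_A(x)=\kappa_A(y)$. ∎

## 3. Proof of Theorem 1

Lemma 2 gives (b). Applied to $FT$ on sets, it also shows that $i$ is injective. It remains to prove the rest of (a).

A *solution* of a system $(X,c)$ in an $\bar F$-coalgebra $(A,a)$ is a map $f\colon X\to A$ such that
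$$a\,f=F(f^\sharp)\circ c.\tag{2}$$
Linear maps out of $TX$ are determined on $X$. So (2) says exactly that $f^\sharp$ is a homomorphism from the *determinisation* $(TX,c^\sharp)$ to $(A,a)$. In particular, every system has exactly one solution in $\nu\bar F$.

If $f$ is a solution and $h\colon Y\to X$ is a morphism of systems, then $fh$ is a solution, because $(fh)^\sharp=f^\sharp\circ Th$. Taking $f=\eta_X$ shows that $Th$ is a homomorphism of determinisations.

**Lemma 3.** Let $(Z,z)$ be a system with $z$ bijective, and let $(A,a)$ be an $\bar F$-coalgebra.

1. A linear map $f\colon Z\to A$ is a solution if and only if it is a homomorphism from $(Z,\hat z)$.
2. If $a$ is injective, every solution $f\colon Z\to A$ is linear.

*Proof.* For linear $f$ we have $f^\sharp=f\circ\mathrm{id}_Z^\sharp$, so (2) reads $af=Ff\circ\hat z$. For the second claim, (2) shows that $af$ is linear. Since $a$ is linear and injective, $f$ is linear. ∎

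Write $r,n,\bar r,\bar n$ for the structures of $\rho(FT),\nu(FT),\rho\bar F,\nu\bar F$, respectively.

**Definition of $q$.** A finite system $(X,c)$ has the solution $\kappa_{TX}\eta_X$ in $\rho\bar F$. These solutions are compatible with morphisms $h\colon Y\to X$ of finite systems, since by (1)
$$\kappa_{TX}\,\eta_X\,h=\kappa_{TX}\circ Th\circ\eta_Y=\kappa_{TY}\,\eta_Y .$$
They therefore define a map $q$ on the colimit $\rho(FT)$ by
$$q\,\kappa_X=\kappa_{TX}\,\eta_X .$$

**$q$ is a homomorphism.** Each $q\kappa_X$ is a solution, so
$$\bar r\,q\,\kappa_X=F(q^\sharp)\circ FT\kappa_X\circ c=F(q^\sharp)\circ r\,\kappa_X .$$
The maps $\kappa_X$ are jointly surjective, so $q$ is itself a solution. Since $\bar r$ is injective, Lemma 3 makes $q$ a homomorphism.

**$q$ is surjective.** Take an element $\kappa_A(x)$ of $\rho\bar F$, where $(A,a)$ is f.p. *Choose a finite generating set $X\subseteq A$ containing $x$*, and let $f\colon X\to A$ be the inclusion.

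The map $f^\sharp$ is surjective. So is $F(f^\sharp)$, because surjections split in $\mathbf{Set}$. For each $y\in X$, choose a preimage $c(y)\in FTX$ of $a(y)$. Then (2) holds, so $f^\sharp$ is a homomorphism. By (1),
$$q\,\kappa_X(x)=\kappa_{TX}\,\eta_X(x)=\kappa_A\,f^\sharp\,\eta_X(x)=\kappa_A(x).$$

**The square commutes.** The map $n\,i=FTi\circ r$ is linear, and $n$ is a linear bijection, so $i$ is linear. Also $\hat n\,i=F(i^\sharp)\circ r$, so $i$ is a homomorphism by Lemma 3. Thus $p\,i$ and $j\,q$ are homomorphisms into the final coalgebra, and they are equal.

**$p$ is surjective.** The identity of $\nu\bar F$ is a solution of the system $(\nu\bar F,\,F\eta\circ\bar n)$. Let $h$ be the morphism from this system to $\nu(FT)$. By Lemma 3, $p$ is a solution, and hence so is $p\,h$. Uniqueness of solutions in $\nu\bar F$ gives $p\,h=\mathrm{id}$.

This proves Theorem 1. ∎

**Remark.** The preimages under $q$ cannot always be chosen homomorphically. Take abelian groups, $FX=\mathbb Z/2\times X$, and $A=\mathbb Z/2$ with $a(x)=(x,x)$. A homomorphic section of $q$ would give a homomorphism $h\colon A\to\rho(FT)$. Free abelian groups are torsion-free, so $r\,h(1)=(o,0)$ for some $o$. Then $(1,h(1))=\hat r\,h(1)=(o,0)$. This gives $h(1)=0$ and $r(0)=(1,0)$, contradicting linearity of $r$.

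The example also shows that [3, Lemma 3.39], which asserts a homomorphism into $\rho(FT)$ from every locally finitely presentable coalgebra, is stated too generally. The proof of the main theorem in [3] needs only the case of free finitely generated carriers, which is correct.

## 4. The weighted calculus

The main application in [3] is a complete calculus for weighted language equivalence. It is derived there from the finality criterion and an earlier completeness theorem for bisimilarity. We bypassed that criterion, so we show that the application can do without it too.

This section is independent of the preceding ones. It combines the unique-solution method of Salomaa [10] and Milner [8] with the generator argument of Ésik and Maletti [5, Theorem 4.2]. See Rabinovich [9] for trace equivalence, and Ésik and Kuich [4] for weighted star expressions.

Let $\Sigma$ be a finite alphabet. As in [3], let $S$ be a semiring whose finitely generated semimodules are closed under kernel pairs, for example a Noetherian semiring. Expressions, taken up to renaming of bound variables, are
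$$E::=x\mid \mathbf 0\mid E\oplus E\mid\underline r\mid a.(r\bullet E)\mid\mu x.G\qquad(a\in\Sigma,\ r\in S).$$
Here $G$ must be *guarded*: every variable occurrence in it lies inside a prefix $a.(r\bullet-)$.

Let $\equiv$ be the least equivalence on closed expressions that is preserved by all contexts, makes $(\oplus,\mathbf 0)$ a commutative monoid, and satisfies
$$
\begin{gathered}
\underline0\equiv\mathbf 0,\qquad \underline r\oplus\underline s\equiv\underline{r+s},\qquad a.(0\bullet E)\equiv\mathbf 0,\\
a.(r\bullet E)\oplus a.(s\bullet E)\equiv a.((r+s)\bullet E),\\
\mu x.G\equiv G[\mu x.G/x],\qquad E\equiv G[E/x]\ \Longrightarrow\ E\equiv\mu x.G,
\end{gathered}
$$
together with
$$
\begin{aligned}
a.(r\bullet(E\oplus E'))&\equiv a.(r\bullet E)\oplus a.(r\bullet E'),\\
a.(r\bullet b.(s\bullet E))&\equiv a.(rs\bullet b.(1\bullet E)),\\
a.(r\bullet\underline s)&\equiv a.(1\bullet\underline{rs}).
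\end{aligned}\tag{D}
$$

The semantics $[\![E]\!]\colon\Sigma^*\to S$ interprets $\mathbf 0$ and $\oplus$ pointwise. The expression $\underline r$ gives weight $r$ to the empty word, and $a.(r\bullet E)$ gives weight $r\cdot[\![E]\!](w)$ to $aw$. Both give weight $0$ to all other words. Finally, $\mu x.G$ denotes the fixed point of $G$. This exists and is unique because the value of a guarded expression at a word depends only on the values of its variables at shorter words.

**Theorem 4** ([3, §5]). For closed expressions, $E\equiv E'$ if and only if $[\![E]\!]=[\![E']\!]$.

*Proof.* Each axiom and rule is valid by the definition of the semantics. For the converse, assume $[\![E]\!]=[\![E']\!]$.

**Step 1: guarded equations have at most one solution.** Let $G_1,\dots,G_n$ be guarded, with free variables among $x_1,\dots,x_n$. Suppose closed expressions $E_k$ satisfy $E_k\equiv G_k[\vec E/\vec x]$ for all $k$. We show by induction on $n$ that this determines them up to $\equiv$.

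Put $M=\mu x_n.G_n$. The uniqueness rule gives $E_n\equiv M[E_1/x_1,\dots,E_{n-1}/x_{n-1}]$. Hence $E_1,\dots,E_{n-1}$ solve the guarded equations $x_k=G_k[M/x_n]$ for $k<n$. They are determined by induction, and then so is $E_n$.

**Step 2: an automaton.** Close each subexpression occurrence in $E$ and $E'$ by repeatedly replacing its free variables with the $\mu$-expressions that bind them. This gives a finite set $X$ of closed expressions containing $E$ and $E'$. It is closed under taking summands, removing a prefix, and unfolding an outermost $\mu$.

Let $V=S^X$ be the free semimodule with basis $X$, and put
$$P_a(v)=\bigoplus_{D\in X}a.(v(D)\bullet D)\qquad(v\in V).$$
Up to $\equiv$, the map $P_a$ preserves finite sums. For each $D\in X$ there are $o(D)\in S$ and $t_aD\in V$ with
$$D\equiv\underline{o(D)}\oplus\bigoplus_aP_a(t_aD).$$
This follows by induction on the nesting depth of $\oplus$ and $\mu$ outside prefixes. Constants and prefixes are immediate, sums add, and unfolding a $\mu$ lowers the depth by guardedness.

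Extend $o$ and $t_a$ linearly to $V$, and define
$$\langle v\rangle=\underline{o(v)}\oplus\bigoplus_aP_a(t_av).$$
Then $\langle D\rangle\equiv D$ for $D\in X$.

**Step 3: prefixes are linear.** We claim that
$$a.(r\bullet\langle v\rangle)\equiv P_a(rv).\tag{3}$$
By (D), the left side is equivalent to $Q(rv)$, where
$$Q(u)=a.(1\bullet\underline{o(u)})\oplus\bigoplus_{b\in\Sigma,\ D\in X}a.\big((t_bu)(D)\bullet b.(1\bullet D)\big).$$
The axioms give $Q(u+u')\equiv Q(u)\oplus Q(u')$. Therefore
$$Q(u)\equiv\bigoplus_DQ\big(u(D)D\big)\equiv\bigoplus_Da.(u(D)\bullet\langle D\rangle)\equiv P_a(u),$$
which proves (3).

**Step 4: choose generators.** Let $L\colon V\to S^{\Sigma^*}$ be the linear extension of $[\![-]\!]$. By Step 2 and soundness,
$$L(v)(\varepsilon)=o(v),\qquad L(v)(aw)=L(t_av)(w).$$
Hence $K=\{(u,v):Lu=Lv\}$ is closed under each $t_a\times t_a$, and $o(u)=o(v)$ for $(u,v)\in K$. As the kernel pair of $V\to L(V)$, the semimodule $K$ is finitely generated.

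*Choose a finite generating set $Y\subseteq K$ containing $(E,E')$.* For $y=(y_1,y_2)\in Y$, write
$$(t_ay_1,t_ay_2)=\sum_{z\in Y}m^a_{yz}\,z .$$
By additivity of $P_a$ and (3), for both $k=1$ and $k=2$,
$$\langle y_k\rangle\equiv\underline{o(y_1)}\oplus\bigoplus_{a\in\Sigma,\ z\in Y}a.(m^a_{yz}\bullet\langle z_k\rangle).$$
The families $(\langle y_1\rangle)_{y\in Y}$ and $(\langle y_2\rangle)_{y\in Y}$ thus solve the same guarded equations, so they agree by Step 1. At $y=(E,E')$ we obtain $E\equiv\langle E\rangle\equiv\langle E'\rangle\equiv E'$. ∎

## References

1. J. Adámek, S. Milius, J. Velebil. Iterative algebras at work. *Math. Structures Comput. Sci.* 16 (2006).
2. M. Barr. Terminal coalgebras in well-founded set theory. *Theoret. Comput. Sci.* 114 (1993).
3. M. M. Bonsangue, S. Milius, A. Silva. Sound and complete axiomatizations of coalgebraic language equivalence. *ACM Trans. Comput. Log.* 14 (2013). Numbering follows the corrected version, arXiv:1104.2803.
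4. Z. Ésik, W. Kuich. Free iterative and iteration K-semialgebras. *Algebra Universalis* 67 (2012).
5. Z. Ésik, A. Maletti. Simulation vs. equivalence. arXiv:1004.2426 (2010).
6. S. Milius. Proper functors and fixed points for finite behaviour. *Log. Methods Comput. Sci.* 14(3:22) (2018). arXiv:1705.09198.
7. S. Milius, D. Pattinson, T. Wißmann. A new foundation for finitary corecursion and iterative algebras. *Inform. and Comput.* 271 (2020). arXiv:1802.08070; conference version arXiv:1601.01532.
8. R. Milner. A complete inference system for a class of regular behaviours. *J. Comput. System Sci.* 28 (1984).
9. A. Rabinovich. A complete axiomatisation for trace congruence of finite state behaviors. *Proc. MFPS* 1993.
10. A. Salomaa. Two complete axiom systems for the algebra of regular events. *J. ACM* 13 (1966).
11. D. Turi, G. Plotkin. Towards a mathematical operational semantics. *Proc. LICS* 1997.
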